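\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem}{Problem}

\def\ad{\operatorname{ad}}
\def\Lie{\operatorname{Lie}}
\def\tr{\operatorname{tr}}
\def\g{\mathfrak{g}}
\def\dd{\mathfrak{d}}

\numberwithin{equation}{section}

\begin{document}

\title{On the relations in cyclotomic motivic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\footnotesize
\begin{quote}
\noindent {\bf Abstract.} Let $\ell$ be $2$ or $3$, let $N$ be prime to $\ell$, and let $b$ be a primitive $\ell$-th root of unity. The motivic Lie algebra of $\mathbb{Z}[\mu_{\ell N},1/\ell N]$ acts on the paths from $0$ to $b$ in $\mathbb{G}_m\setminus\mu_N$. We determine the kernel of this action on the subalgebra generated by all generators of weight different from two: it is the ideal generated by the relations among the generators of weight one. No hypothesis on those relations is needed. It follows that every mixed Tate period over $\mathbb{Z}[1/p]$ agrees with a cyclotomic multiple zeta value of level $2p$, modulo $2\pi i$ and words containing a letter of weight two. The generators of weight two are not treated.

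\noindent{\bf 2020MSC}: 11M32, 11G55, 17B01
\end{quote}
}

\section{Introduction}

Let $M$ be a positive integer and $\mu_M$ the group of $M$-th roots of unity. The cyclotomic multiple zeta values of level $M$ are the numbers
$$\sum_{0<m_1<\cdots<m_r}\frac{\xi_1^{m_1}\cdots\xi_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}},\qquad k_i\geqslant 1,\quad \xi_i\in\mu_M,\quad (k_r,\xi_r)\neq(1,1).$$
Such a number has weight $k_1+\cdots+k_r$ and depth $r$. It is a multiple logarithm if its weight and depth are equal.

Deligne and Goncharov (\cite{deligne-goncharov}) showed that these numbers are periods of mixed Tate motives over $\mathbb{Z}[\mu_M,1/M]$. The Lie algebra $\g$ of this category is free, and it acts on the motivic fundamental groupoid of $\mathbb{G}_m\setminus\mu_M$. The kernel of the action measures the periods which are missed by the values of level $M$. This leads to the following problem.

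\begin{problem}[\cite{deligne-goncharov,goncharov}]
Describe the relations satisfied by the generators of $\g$ in their action on the fundamental groupoid.
\end{problem}

There are no relations for $M=1$ by Brown (\cite{brown}), for $M=2,3,4,8$ by Deligne (\cite{deligne}), and for all powers of $2$ or $3$ by Hirose (\cite{hirose}). On the other hand, Goncharov (\cite{goncharov}) found relations at every prime level $p\geqslant 5$. They occur already among the generators of weight one, and he connected them with the cohomology of congruence subgroups. Recently Kupers, Rudenko and Sierra (\cite{krs}) proved that all mixed Tate periods over a number field come from multiple polylogarithms. Their theorem allows arbitrary arguments in the field, so it does not describe the kernel for a fixed curve.

When $M$ is divisible by $\ell=2$ or $3$, the distribution relation makes a part of each generator of weight $m+1$ divisible by $\ell^m$. Deligne's method exploits this to prove freeness. It gives no divisibility in weight one, and the cases of \cite{deligne,hirose} depend on an explicit knowledge of the weight one generators modulo $\ell$. At a general level the Lie algebra generated in weight one is not known, even rationally.

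In this paper we take $M=\ell N$ with $N$ prime to $\ell$, and consider the paths on $\mathbb{G}_m\setminus\mu_N$ from $0$ to a primitive $\ell$-th root of unity. We prove that the generators of weight at least three generate a free product with the Lie algebra generated in weight one, whatever the latter may be. The result holds in all weights and depths. It is only a partial solution of the problem: we do not compute the relations among the generators of weight one, and our argument does not cover those of weight two.

The use of $\ell$-adic divisibility is due to Deligne (\cite{deligne}). We also use a form of the depth-graded harmonic product of Goncharov (\cite{goncharov}), and Drinfeld's description of special derivations by cyclic words (\cite{drinfeld}). What we need of these is proved below. The new step is to measure the conjugates of a generator by a norm built from the weight one action itself. The required estimate is then uniform, and no control of the denominators of multiple logarithms is necessary.

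Section 2 contains the theorem and two corollaries. Section 3 is devoted to an isometry in a free associative algebra, and the theorem is proved in Section 4.

\section{Statement of the main result}

\subsection{Main theorem}

Fix $\ell\in\{2,3\}$, a positive integer $N$ prime to $\ell$, and a primitive $\ell$-th root of unity $b$. Put $M=\ell N$. Let $\g$ be the graded Lie algebra of mixed Tate motives over $\mathbb{Z}[\mu_M,1/M]$, taken with respect to the canonical fibre functor. We choose any homogeneous spaces of free generators and write
$$\g=\Lie(V_1\oplus V_2\oplus V_3\oplus\cdots).$$
Here $V_n$ has weight $n$ and is dual to $K_{2n-1}(\mathbb{Z}[\mu_M,1/M])\otimes\mathbb{Q}$.

Let $A=\mathbb{Q}\langle x,e_\zeta\;(\zeta\in\mu_N)\rangle$. The depth of a word is its degree in the letters $e_\zeta$. We write $L(a)$ for the left multiplication by $a$, and put
$$x^{[i]}=\frac{x^i}{i!},\qquad \ad^{[m]}(a)=\frac{\ad(x)^m(a)}{m!}=\sum_{i+j=m}(-1)^jx^{[i]}ax^{[j]}.$$
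The completion of $A$ is the realization of the motivic paths from $0$ to $b$ on $\mathbb{G}_m\setminus\mu_N$. We denote the action of $\g$ on it by $\rho$. We need the following two facts from \cite[Sections 5 and 6]{deligne-goncharov}. They are obtained from the statements at level $M$ by setting $e_\xi=0$ for $\xi\notin\mu_N$.

\smallskip

(F1) For $\sigma\in V_{m+1}$, there are Lie polynomials $\phi_\xi\in A$ $(\xi\in\mu_M)$ of degree $m+1$ such that $\rho(\sigma)=L(\phi_b)+D_\sigma$, where $D_\sigma$ is the derivation with $D_\sigma x=0$ and $D_\sigma e_\zeta=[e_\zeta,\phi_\zeta]$. Moreover
\begin{align}
\phi_\xi=\sum_{\zeta\in\mu_N}c_\sigma(\zeta/\xi)\ad^{[m]}(e_\zeta)+(\text{terms of depth at least }2),
\label{Eq:leading}
\end{align}
where $c_\sigma:\mu_M\to\mathbb{Q}$ depends linearly on $\sigma$ and satisfies $c_\sigma(\xi^{-1})=(-1)^mc_\sigma(\xi)$.

(F2) For $m\geqslant1$, the map $\sigma\mapsto c_\sigma$ is injective on $V_{m+1}$, and
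\begin{align}
c_\sigma(\xi^d)=d^m\sum_{\eta^d=1}c_\sigma(\eta\xi)\qquad(d\mid M,\ \xi\in\mu_M).
\label{Eq:distribution}
\end{align}

\smallskip

Up to a constant factor, $c_\sigma(\xi)$ is the value on $\sigma$ of the motivic polylogarithm $\operatorname{Li}_{m+1}(\xi^{-1})$.

Let $\mathfrak{r}$ and $\dd$ be the kernel and the image of $\rho$ on $\Lie(V_1)$. The operators in $\dd$ raise weight and depth by the same amount, and their matrix coefficients are multiple logarithms. Our main result is as follows.

\begin{thm}\label{Thm:main}
Let $\g'=\Lie(V_1\oplus V_3\oplus V_4\oplus V_5\oplus\cdots)$. The kernel of $\rho$ on $\g'$ is the ideal of $\g'$ generated by $\mathfrak{r}$. In other words, $\rho(\g')$ is the free product
$$\rho(\g')\simeq\dd*\Lie(V_3\oplus V_4\oplus V_5\oplus\cdots).$$
\end{thm}

\subsection{Some remarks}

The graded dual $\mathcal{A}$ of the enveloping algebra $U(\g)$ is the algebra of motivic periods modulo $2\pi i$. After choosing bases of the $V_n$, we regard it as the shuffle algebra on the dual letters. The graded dual $\mathcal{Z}$ of $U(\rho(\g))$ is the subalgebra of $\mathcal{A}$ generated by the matrix coefficients of $\rho$. It consists of linear combinations of motivic cyclotomic multiple zeta values of level $M$.

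Let $\Lambda(t)$ be the Hilbert series of $U(\dd)$. If a graded space $V$ has Hilbert series $v(t)$, then $U(\dd*\Lie(V))$ has Hilbert series $1/(\Lambda(t)^{-1}-v(t))$. Since $\rho(\g)$ contains $\rho(\g')$ and is a quotient of $\dd*\Lie(V_2\oplus V_3\oplus\cdots)$, the theorem gives bounds for $\mathcal{Z}$ in terms of multiple logarithms alone.

\begin{cor}
Let $M\geqslant3$, so that $\dim V_n=a:=\varphi(M)/2$ for $n\geqslant 2$. Then, coefficientwise,
$$\left(\frac1{\Lambda(t)}-\frac{at^3}{1-t}\right)^{-1}\leqslant\sum_{n=0}^\infty(\dim\mathcal{Z}_n)t^n\leqslant\left(\frac1{\Lambda(t)}-\frac{at^2}{1-t}\right)^{-1}.$$
\end{cor}

One would like to know whether the values of level $2p$ contain all mixed Tate periods over $\mathbb{Z}[1/p]$. We cannot prove this, but we obtain the following weaker statement, with a level independent of the weight.

\begin{cor}
Let $p$ be an odd prime, and take $\ell=2$ and $N=p$. For every motivic period $F\in\mathcal{A}$ of mixed Tate motives over $\mathbb{Z}[1/p]$, there is $Z\in\mathcal{Z}$ such that each word occurring in $Z-F$ contains a letter of weight two.
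\end{cor}

\begin{proof}
The Lie algebra $\g_p$ of $\mathbb{Z}[1/p]$ is one-dimensional in weight one, with generator dual to $\log p$. Hence the projection $\g\to\g_p$ kills the elements of $\mathfrak{r}$ of weight at least two. If $\sigma\in\mathfrak{r}\cap V_1$, then $D_\sigma=0$, so that $c_\sigma(\zeta)=0$ for $\zeta\in\mu_p\setminus\{1\}$. Since $p=\prod_{\zeta\neq1}(1-\zeta)$, the projection also kills $\sigma$.

By Theorem \ref{Thm:main}, the restriction of $F$ to $U(\g')$ therefore factors through $U(\rho(\g'))\subset U(\rho(\g))$. Extend it to a linear form $Z\in\mathcal{Z}$. Then $Z-F$ vanishes on $U(\g')$, which is the assertion.
\end{proof}

\section{A result about free associative algebras}

From now on we extend all scalars to $K=\mathbb{Q}_\ell(\mu_N)$ without changing the notation. Let $R$ be the ring of integers of $K$. For $n\in\mathbb{Z}/N\mathbb{Z}$, put
$$f_n=\frac1N\sum_{\zeta\in\mu_N}\zeta^{-n}e_\zeta,\qquad\text{so that}\qquad e_\zeta=\sum_n\zeta^nf_n.$$
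The norm $\|a\|$ of $a\in A$ is the largest $\ell$-adic absolute value of its coefficients in the basis
\begin{align}
x^{[i_0]}f_{n_1}x^{[i_1]}\cdots f_{n_r}x^{[i_r]}.
\label{Eq:basis}
\end{align}
Below, the word ``coefficient'' always refers to this basis. Its structure constants are integers, so $\|aa'\|\leqslant\|a\|\|a'\|$. Direct sums and tensor products carry the usual non-archimedean norms.

Let $A_0$ be the subalgebra generated by the $f_n$, and $A_0^+$ its augmentation ideal. It is a Hopf algebra in which the $f_n$ are primitive. We write the coproduct as $a\mapsto\sum a_{(1)}\otimes a_{(2)}$ and the antipode as $S$.

Let $\partial$ be the derivation of $A$ with $\partial x=1$ and $\partial f_n=0$. Its kernel $B$ is a subalgebra which contains $A_0$ and is stable under $\ad(x)$. We define
$$z_m:A_0\otimes A_0^+\longrightarrow B,\qquad z_m(a\otimes\beta)=\sum a_{(1)}\ad^{[m]}(\beta)S(a_{(2)}).$$

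\begin{prop}\label{Prop:isometry}
The linear map
$$\Theta:\bigoplus_{m\geqslant2}A_0\otimes A_0^+\otimes B\longrightarrow A,$$
given on the $m$-th summand by $a\otimes\beta\otimes y\mapsto z_m(a\otimes\beta)y$, preserves the norm.
\end{prop}

\begin{proof}
The maps
$$a\otimes\beta\otimes y\mapsto\sum a_{(1)}\otimes\beta\otimes S(a_{(2)})y,\qquad a\otimes\beta\otimes y\mapsto\sum a_{(1)}\otimes\beta\otimes a_{(2)}y$$
are mutually inverse and do not increase the norm. They are therefore isometries, and we may replace $\Theta$ by the map
$$\Theta'(a\otimes\beta\otimes y)=\sum_{i+j=m}(-1)^j\,a\,x^{[i]}\beta\,x^{[j]}y.$$
This map does not increase the norm.

For the opposite inequality, define $\pi:A\to A_0\otimes A_0^+\otimes A$ on the basis \eqref{Eq:basis} as follows. Suppose that a basis element has the form $a\,x\,\beta\,y'$, where $a$ and $\beta$ are words in the $f_n$, $\beta$ is not empty, and $y'$ begins with a positive power of $x$. This expression is unique, and we send the element to $a\otimes\beta\otimes y'$. All other basis elements are sent to zero. Clearly $\pi$ does not increase the norm.

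In the terms of $\Theta'$ with $i\neq1$, the first block of $x$'s has length at least two. For $i=0$ this uses $m\geqslant2$. In the term with $i=1$ we have $j\geqslant1$. Hence
$$\pi\Theta'(a\otimes\beta\otimes y)=(-1)^{m-1}a\otimes\beta\otimes x^{[m-1]}y.$$
It remains to see that $y'=\sum_jx^{[j]}y_j$, with $y_j\in B$, has norm $\max_j\|y_j\|$. We have
$$\partial^jy'=y_j+\sum_{i>j}x^{[i-j]}y_i,$$
and $\partial$ does not increase the norm. Descending induction on $j$ gives $\|y_j\|\leqslant\|y'\|$, as required.
\end{proof}

The proposition is false if the summand $m=1$ is included. Indeed, for a Lie polynomial $\beta$, the element $z_1(a\otimes\beta)$ depends only on the product $a\beta$. This is why $V_2$ is omitted from Theorem \ref{Thm:main}.

\section{Proof of the main theorem}

We begin with the generators of weight one. Let $U=U(\dd)$, and let $U^*$ be its graded dual, a commutative algebra. Each element of $\dd$ can be written uniquely as $L(\phi)+D$. Here $\phi\in A_0$ is a Lie polynomial, and $D$ is a derivation which kills $x$ and sends each $f_n$ to a Lie polynomial in $A_0$. The map $L(\phi)+D\mapsto D$ is a Lie algebra homomorphism.

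Let $h\in U\widehat{\otimes}U^*$ be the canonical element. It is group-like, hence the exponential of an element of $\dd\widehat{\otimes}U^*$. It therefore acts on $A\widehat{\otimes}U^*$ as
$$h=L(\Phi)\circ\alpha,$$
where $\Phi\in A_0\widehat{\otimes}U^*$ is group-like and $\alpha$ is an algebra automorphism fixing $x$. For $u\in U$ and an operator $T$ on $A$, the adjoint action is given by
\begin{align}
\ad(u)T=\langle u,hTh^{-1}\rangle.
\label{Eq:adjoint}
\end{align}
The coefficients of $\Phi$ and of all the $\alpha(f_n)$ separate the elements of $\dd$. Thus they span the space $\dd^*$ of indecomposables of $U^*$, and they generate the algebra $U^*$.

Let $\mathcal{O}_n\subset U^*$ be the $R$-span of the products of one coefficient of $\Phi$ and one coefficient of $\alpha(f_n)$. We call $n_1+\cdots+n_r\in\mathbb{Z}/N\mathbb{Z}$ the total index of the word $f_{n_1}\cdots f_{n_r}$.

\begin{lem}\label{Lem:harmonic}
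Every word in $\alpha(f_n)$ has total index $n$. The module $\mathcal{O}_n$ is an $R$-algebra, and $\mathcal{O}_{jn}\subset\mathcal{O}_n$ for every integer $j$. In particular,
$$\mathcal{O}_n=\mathcal{O}_{-n}=\mathcal{O}_{\ell n},$$
and $K\mathcal{O}_n=U^*$ if $n$ is prime to $N$.
\end{lem}

\begin{proof}
For $\sigma\in V_1$, put $q_j=\sum_{\zeta\in\mu_N}c_\sigma(\zeta)\zeta^j$. By (F1) we have $q_{-j}=q_j$ and
\begin{align}
D_\sigma f_n=\sum_{i+j=n}(q_j-q_i)f_if_j.
\label{Eq:light}
\end{align}
This proves the first assertion.

Let $C$ be the free associative algebra on primitive letters $Y_i$ $(i\in\mathbb{Z}/N\mathbb{Z})$. For $g,g'\in\mathbb{Z}/N\mathbb{Z}$, the formulas
$$\kappa_{g,g'}(1)=f_{g'-g},\qquad\kappa_{g,g'}(Y_{i_1}\cdots Y_{i_r})=f_{i_1-g}f_{i_2-i_1}\cdots f_{g'-i_r}$$
define a bijection from the words of $C$ to the non-empty words of $A_0$ of total index $g'-g$. Let $\nabla_{g,g'}=\kappa_{g,g'}^{-1}D_\sigma\kappa_{g,g'}$ and $s_g=\sum_iq_{i-g}Y_i$. By \eqref{Eq:light}, the operator $\nabla_{g,g'}$ inserts $s_{i'}-s_i$ between each pair of consecutive terms $i,i'$ of the sequence $g,i_1,\ldots,i_r,g'$. Thus
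$$\nabla_{g,g'}(y)=\delta(y)-s_gy+ys_{g'},$$
where $\delta$ is the derivation with $\delta Y_i=[s_i,Y_i]$. It follows that $\nabla_{g,g'}$ is a coderivation of $C$, and that
$$\nabla_{g,g''}(yy')=\nabla_{g,g'}(y)y'+y\nabla_{g',g''}(y').$$
Both properties are preserved under commutators, so they hold for the derivation attached to any element of $\dd$. Exponentiating, we find that the series $G_{g,g'}=\kappa_{g,g'}^{-1}(\alpha(f_{g'-g}))$ are group-like and satisfy
$$G_{g,g''}=G_{g,g'}G_{g',g''}.$$

The series $G_{g,g+n}$ has the same coefficients as $\alpha(f_n)$. Being group-like, it has constant term $1$, and the $R$-span of its coefficients is closed under multiplication. The same is true of $\Phi$, so $\mathcal{O}_n$ is an algebra. For $j\geqslant1$, the identity
$$G_{0,jn}=G_{0,n}G_{n,2n}\cdots G_{(j-1)n,jn}$$
gives $\mathcal{O}_{jn}\subset\mathcal{O}_n$. This covers all $j$, since only the class of $j$ modulo $N$ matters. If $n$ is prime to $N$, then $\mathcal{O}_n$ contains every $\mathcal{O}_{n'}$, and hence a set of generators of $U^*$.
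\end{proof}

Let $\tr:A\to A/[A,A]$ be the projection to cyclic words. For $H\in A/[A,A]$, the cyclic derivative $\partial_\zeta H\in A$ is defined by
$$H|_{e_\zeta\mapsto e_\zeta+\varepsilon}=H+\tr(\varepsilon\,\partial_\zeta H)+(\text{terms of degree at least $2$ in }\varepsilon),$$
where $\varepsilon$ is a new letter. Let $X_H$ be the derivation with $X_Hx=0$ and $X_He_\zeta=[e_\zeta,\partial_\zeta H]$. The next lemma is a case of the formalism of \cite{drinfeld}.

\begin{lem}\label{Lem:cyclic}
We have $\alpha X_H\alpha^{-1}=X_{\alpha H}$.
\end{lem}

\begin{proof}
For $\zeta\neq\eta$, let $t$ be the derivation with $te_\zeta=-te_\eta=[e_\zeta,e_\eta]$ which kills the other letters. If $\sigma\in V_1$, then $c_\sigma$ is even, so $D_\sigma$ is a linear combination of such derivations. It is therefore enough to prove that $[t,X_H]=X_{tH}$.

Write $P_\theta=\partial_\theta H$. The chain rule gives
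$$\partial_\zeta(tH)=tP_\zeta+[e_\eta,P_\zeta-P_\eta],$$
and $\partial_\theta(tH)=tP_\theta$ for $\theta\neq\zeta,\eta$. The two derivations then clearly agree on $x$ and on these $e_\theta$. By the Jacobi identity,
\begin{align*}
[t,X_H]e_\zeta&=[[e_\zeta,e_\eta],P_\zeta]+[e_\zeta,tP_\zeta]-[[e_\zeta,P_\zeta],e_\eta]-[e_\zeta,[e_\eta,P_\eta]]\\
&=[e_\zeta,tP_\zeta+[e_\eta,P_\zeta-P_\eta]]=X_{tH}e_\zeta.
\end{align*}
The case of $e_\eta$ is symmetric.
\end{proof}

We turn to the generators of higher weight. For $m\geqslant2$ and $n\in\mathbb{Z}/N\mathbb{Z}$, define linear forms on $V_{m+1}$ by
$$p_n(\sigma)=\sum_{\zeta\in\mu_N}c_\sigma(\zeta/b)\zeta^n,\qquad q_n(\sigma)=\sum_{\zeta\in\mu_N}c_\sigma(\zeta)\zeta^n.$$
By (F1), we have $q_{-n}=(-1)^mq_n$.

\begin{lem}\label{Lem:distribution}
We have
\begin{align}
q_n=\ell^m\bigl(q_{\ell n}+p_{\ell n}+(\ell-2)(-1)^mp_{-\ell n}\bigr).
\label{Eq:pq}
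\end{align}
The forms $p_n$ with $n$ prime to $N$ span the dual of $V_{m+1}$.
\end{lem}

\begin{proof}
If $\ell=3$, then $c_\sigma(\zeta b)=(-1)^mc_\sigma(\zeta^{-1}/b)$. So for both values of $\ell$, equation \eqref{Eq:distribution} with $d=\ell$ reads
$$c_\sigma(\zeta^\ell)=\ell^m\bigl(c_\sigma(\zeta)+c_\sigma(\zeta/b)+(\ell-2)(-1)^mc_\sigma(\zeta^{-1}/b)\bigr).$$
Multiplying by $\zeta^{\ell n}$ and summing over $\mu_N$, we get \eqref{Eq:pq}.

The forms are defined over $\mathbb{Q}(\mu_N)$, so the second assertion may be checked over $\mathbb{C}$. Suppose that $p_n(\sigma)=0$ for all $n$ prime to $N$. For these $n$ we have $q_n(\sigma)=\ell^mq_{\ell n}(\sigma)$, whence $q_n(\sigma)=0$. Consequently
$$\widehat{c}(k):=\sum_{\xi\in\mu_M}c_\sigma(\xi)\xi^k=q_k(\sigma)+b^{-k}p_k(\sigma)+(\ell-2)(-1)^mb^kp_{-k}(\sigma)$$
vanishes for every integer $k$ prime to $N$. For a prime $d\mid N$, equation \eqref{Eq:distribution} gives
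$$d^{m+1}\widehat{c}(dk)=\sum_{j=0}^{d-1}\widehat{c}(k+jM/d).$$
Hence every remaining value of $\widehat{c}$ has complex modulus at most $2^{-m}\max|\widehat{c}|$. This forces $\widehat{c}=0$, and then $\sigma=0$ by (F2).
\end{proof}

Let $\mathfrak{q}=\dd*\Lie(V_3\oplus V_4\oplus\cdots)$. It acts on $A$ through $\rho$, and we have to prove that this action is faithful. Define a second action $\overline{\rho}$ of $\mathfrak{q}$, which agrees with $\rho$ on $\dd$, and is obtained on $V_{m+1}$ by dropping the terms of depth at least two in \eqref{Eq:leading}.

Put $H_{m,n}=\tr\bigl(f_{-n}\ad^{[m]}(f_n)\bigr)$. Then
$$N\partial_\zeta H_{m,n}=\zeta^n\ad^{[m]}(f_n)+(-1)^m\zeta^{-n}\ad^{[m]}(f_{-n}).$$
The depth one parts of $\phi_b$ and $\phi_\zeta$ are $\sum_np_n(\sigma)\ad^{[m]}(f_n)$ and $\sum_nq_n(\sigma)\zeta^n\ad^{[m]}(f_n)$, respectively. Hence, for $\sigma\in V_{m+1}$,
\begin{align}
\overline{\rho}(\sigma)=\sum_np_n(\sigma)L\bigl(\ad^{[m]}(f_n)\bigr)+\frac N2\sum_nq_n(\sigma)X_{H_{m,n}}.
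\label{Eq:rhobar}
\end{align}

Let $W=\bigoplus_{m\geqslant2}U\otimes V_{m+1}$. We map $W$ to $\mathfrak{q}$ by $u\otimes\sigma\mapsto\ad(u)\sigma$, and write $\overline{\rho}(w)$ for the operator attached in this way to $w\in W$. The following lemma is the main step.

\begin{lem}\label{Lem:injective}
The map $W\otimes B\to A$, $w\otimes y\mapsto\overline{\rho}(w)y$, is injective.
\end{lem}

\begin{proof}
For $u\in U$, define the seminorms
$$\|u\|_n=\sup_{F\in\mathcal{O}_n}|\langle u,F\rangle|.$$
They are finite, since $\mathcal{O}_n$ is graded and finitely generated over $R$ in each degree. For $w\in U\otimes V_{m+1}$, put
$$u_n=(1\otimes p_n)(w),\qquad u_n'=(1\otimes q_n)(w),$$
and
$$\iota(w)=\sum_n\langle u_n,\Phi\otimes\alpha(f_n)\rangle\in A_0\otimes A_0^+.$$
In the $n$-th term the second tensor factor has total index $n$. Different terms therefore involve different basis elements, and
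\begin{align}
\|\iota(w)\|=\max_n\|u_n\|_n.
\label{Eq:norm}
\end{align}
If $\iota(w)=0$, then $u_n=0$ for all $n$ prime to $N$ by Lemma \ref{Lem:harmonic}, and so $w=0$ by Lemma \ref{Lem:distribution}. Thus $\iota$ embeds $W$ in $\bigoplus_{m\geqslant2}A_0\otimes A_0^+$. We give $W$ the induced norm.

By \eqref{Eq:adjoint}, \eqref{Eq:rhobar} and Lemma \ref{Lem:cyclic}, we have
\begin{align}
\overline{\rho}(w)=L\bigl(z_m(\iota(w))\bigr)+E(w),
\label{Eq:split}
\end{align}
where
$$E(w)=\frac N2\sum_n\bigl\langle u_n',\,L(\Phi)X_{\alpha H_{m,n}}L(\Phi^{-1})\bigr\rangle.$$
Here we used that $\Phi$ is group-like, so that $z_m(\Phi\otimes\beta)=\Phi\ad^{[m]}(\beta)\Phi^{-1}$.

We now estimate $E(w)$. By Lemma \ref{Lem:harmonic}, the coefficients of $\Phi^{\pm1}$ and $\alpha(f_{\pm n})$ lie in the ring $\mathcal{O}_n$. Hence so do those of the element $\alpha(f_{-n})\ad^{[m]}(\alpha(f_n))$, which represents $\alpha H_{m,n}$. Products and cyclic derivatives have structure constants in $R$, because $N$ is a unit of $R$. It follows that all matrix coefficients of $L(\Phi)X_{\alpha H_{m,n}}L(\Phi^{-1})$ in the basis \eqref{Eq:basis} belong to $\mathcal{O}_n$. The operator norm of $E(w)$ thus satisfies
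$$\|E(w)\|\leqslant|2|^{-1}\max_n\|u_n'\|_n.$$
Equation \eqref{Eq:pq} gives
$$u_n'=\ell^m\bigl(u'_{\ell n}+u_{\ell n}+(\ell-2)(-1)^mu_{-\ell n}\bigr),$$
and $\|\cdot\|_n=\|\cdot\|_{\pm\ell n}$ by Lemma \ref{Lem:harmonic}. Together with \eqref{Eq:norm}, this shows that
$$\max_n\|u_n'\|_n\leqslant|\ell|^m\max\Bigl(\max_n\|u_n'\|_n,\ \|w\|\Bigr),$$
and therefore $\max_n\|u_n'\|_n\leqslant|\ell|^m\|w\|$. As $m\geqslant2$, we obtain
$$\|E(w)\|\leqslant|\ell|\,\|w\|.$$
This inequality extends to all $w\in W$, since the norm on $W$ is the maximum of the norms on its summands.

The first term of \eqref{Eq:split} defines the map $\Theta\circ(\iota\otimes1)$ on $W\otimes B$, which preserves the norm by Proposition \ref{Prop:isometry}. Expanding in an orthonormal basis of $W$, we see that the second term defines a map of norm at most $|\ell|<1$. Their sum again preserves the norm, and in particular it is injective.
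\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We first show that $\overline{\rho}$ is faithful. On each generator of $\mathfrak{q}$, it is the sum of a left multiplication by an element of $B$ and a derivation which kills $x$ and sends the $f_n$ into $B$. Both commute with $\partial$, so $\overline{\rho}(\mathfrak{q})$ preserves $B$.

Let the tensor algebra $T(W)$ act on $B$ through $\overline{\rho}$. We claim that $\tau\cdot1=0$ implies $\tau=0$. Write $\tau=\lambda+\sum_iw_i\tau_i$, with $\lambda\in K$ and with linearly independent $w_i\in W$. The operators $\overline{\rho}(w_i)$ raise the degree in $x$, so $\lambda=0$. Lemma \ref{Lem:injective} then gives $\tau_i\cdot1=0$ for all $i$, and the claim follows by induction on the tensor length. In particular, $\Lie(W)\subset T(W)$ acts faithfully.

The ideal of $\mathfrak{q}$ generated by $V_3\oplus V_4\oplus\cdots$ is the image of $\Lie(W)$. Hence any element of $\mathfrak{q}$ has the form $d+\eta$, with $d\in\dd$ and $\eta$ in this image. The operator $d$ preserves the degree in $x$, while $\overline{\rho}(\eta)$ raises it. If $\overline{\rho}(d+\eta)=0$, then both operators vanish, and so $d=\eta=0$.

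Finally, grade $\mathfrak{q}$ by Lie length in the generators. This is possible because $\mathfrak{r}$ is homogeneous for the weight, which equals the length on $\Lie(V_1)$. If $\psi$ has length $r$, then $\overline{\rho}(\psi)$ raises the depth by exactly $r$, and $\rho(\psi)-\overline{\rho}(\psi)$ raises it by more than $r$. The component of least length of a non-zero element of $\ker\rho\subset\mathfrak{q}$ would therefore be killed by $\overline{\rho}$, which is impossible. Thus $\rho$ is faithful on $\mathfrak{q}$ over $K$, and hence over $\mathbb{Q}$.
\end{proof}

\end{document}
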